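# DoF Region of the K-Receiver MIMO Broadcast Channel with Imperfect CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Multiple-Input-Multiple-Output (MIMO) Broadcast Channel (BC) with $K$ receivers, where receiver $k$ has $N_k$ antennas and the error in its Channel State Information at the Transmitter (CSIT) decays as $\mathrm{SNR}^{-\alpha_k}$. For a transmitter with at least $N_1+\dots+N_K$ antennas, we characterize the Degrees-of-Freedom (DoF) region for all $K$, $N_k$ and $\alpha_k$. The region is expressed through the entropies of finitely many discrete variables. It is achieved by a Rate-Splitting (RS) architecture whose streams may carry dependent messages. When the CSIT qualities are equal, or when every two of them add up to at least one, we reduce the sum DoF to an explicit linear program and show that ordinary RS achieves it. Finally, we prove that ordinary RS does not achieve the DoF region in general, whatever its precoders and space-time power allocation.

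## I. Introduction

Rate-splitting, which goes back to Han and Kobayashi [1], is the standard way of handling imperfect CSIT in a multi-antenna BC [2], [3]. Its main theoretical support is its DoF optimality in two settings.

For single-antenna receivers that do not outnumber the transmit antennas, Davoodi and Jafar proved the sum DoF converse with aligned image sets [4], and Piovano and Clerckx obtained the DoF region [5]. For two receivers with arbitrary antenna numbers, Hao, Rassouli and Clerckx designed a space-time RS scheme and proved it optimal in part of the parameter range [6]. The remaining converse was supplied in [7], and a common message was added in [8]. To our knowledge, the sum DoF for an arbitrary number of receivers with unequal arrays has remained open, as has the question of whether RS is always DoF optimal when the transmitter has enough antennas.

In this paper, we first characterize the DoF region for any number of receivers, any receive arrays and any CSIT qualities, assuming $M\ge\sum_kN_k$ transmit antennas. Gaussian codebooks, Zero-Forcing (ZF) and power control suffice, provided that an outer code may make the messages of different streams dependent. Like the general rate region of network coding [9], the characterization involves the cone of entropy functions, which has no known finite description.

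Second, we eliminate this cone from the sum DoF in two cases, which together include every channel with a common CSIT quality. In these cases, ordinary RS with $2K-1$ streams is optimal.

Third, we show that the outer code cannot be omitted. In a channel with seven receivers, a stream carrying the XOR of two other streams yields a DoF tuple that no ordinary RS scheme achieves.

Section II gives the model, and Section III reviews the two-receiver results. Section IV states our results. Sections V and VI contain the achievability proofs, and Section VII concludes. The outer bounds are proved in the Appendices.

*Notations:* Logarithms are to base 2, $[K]=\{1,\dots,K\}$ and $(a)^+=\max(a,0)$. An empty maximum is $0$ and an empty minimum is $+\infty$. The floor $\lfloor\cdot\rfloor$ acts on every real and imaginary part. We write $Z_{\mathcal A}=(Z_U)_{U\in\mathcal A}$.

## II. System Model

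The transmitter has $M$ antennas and average power $P$. In slot $t$, Rx$k$ observes

$$\mathbf y_k(t)=\mathbf H_k(t)\mathbf x(t)+\mathbf n_k(t),\qquad \mathbf H_k(t)=\hat{\mathbf H}_k(t)+P^{-\alpha_k/2}\mathbf G_k(t)\in\mathbb C^{N_k\times M},$$

where $\alpha_k\in[0,1]$. The entries of $\hat{\mathbf H}_k(t)$, $\mathbf G_k(t)$ and $\mathbf n_k(t)$ are $\mathcal{CN}(0,1)$, and are independent of each other and across $k$ and $t$. The input is a function of the independent uniform messages $W_1,\dots,W_K$ and of the current and past estimates $\hat{\mathbf H}=(\hat{\mathbf H}_k)_k$. Rx$k$ knows $\hat{\mathbf H}$ and $\mathbf G_k$.

The DoF region $\mathcal D$ is the closure of the set of tuples $d_k=\lim_{P\to\infty}R_k/\log P$ formed from achievable rates. We write $d_\Sigma=\sum_kd_k$, and $d_\Sigma^*$ for its maximum.

Let $\mathcal M$ be the family of nonempty subsets of $[K]$, and let $\mathcal M_k=\{U\in\mathcal M:k\in U\}$.

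**Definition 1 (ordinary RS).** For each $U\in\mathcal M$ there is an independent message of rate $R_U$. It is decoded by the receivers in $U$, and its rate is divided among them in any way. The input is $\mathbf x=\sum_U\mathbf x_U$. Given $\hat{\mathbf H}$ and a time-sharing variable $\omega$, the $\mathbf x_U\sim\mathcal{CN}(\mathbf 0,\mathbf Q_U)$ are independent. The $\mathbf Q_U$ are arbitrary functions of $(\hat{\mathbf H},\omega,P)$ that meet the power constraint. The rates satisfy

$$\sum_{U\in\mathcal J}R_U\le I(\mathbf x_{\mathcal J};\mathbf y_k\mid \mathbf x_{\mathcal M_k\setminus\mathcal J},\mathbf G_k,\hat{\mathbf H},\omega),\qquad k\in[K],\ \mathcal J\subseteq\mathcal M_k.\tag{1}$$

The resulting DoF region is denoted by $\mathcal D_{\rm RS}$.

This definition allows all $2^K-1$ streams of generalized RS [3], arbitrary per-slot precoders, optimal receive filtering, and the joint decoding across slots used in [6].

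## III. Prior Art

For $K=2$, $N_1\le N_2$, $M\ge N_1+N_2$ and a common quality $0<\alpha\le1/2$, the results of [6], [7] give

$$d_\Sigma^*=N_2+\frac{\alpha^2N_1^2}{(1-\alpha)(N_2-N_1)+\alpha N_1}.\tag{2}$$

The scheme alternates between two power allocations and decodes across them. Two difficulties arise with more receivers.

i) The sum-set inequalities used in [7] compare entropies at power levels chosen in advance. With $K$ receivers, the relevant levels and their order can change with the slot and with the codeword.

ii) With two receivers there is only one set of receivers that can share information. With more, these sets overlap, and it is unclear whether they should carry independent information.

The closest negative result on RS that we know of is [10]. It rules out constant-gap optimality with three receivers and perfect CSIT, using specially chosen channel matrices. It does not concern the DoF of generic channels.

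## IV. Main Contributions and Results

### A. Key ingredients

*1) Decoding depths.* We say that power $P^{1-u}$ lies at depth $u$. Suppose that Rx$k$ decodes everything transmitted above depth $\tau_k\in[0,1-\alpha_k]$. ZF then protects it down to depth

$$S_k=\tau_k+\alpha_k .$$

A stream decoded only by the set $U$ must start no higher than depth

$$\sigma_U=\max_{i\notin U}\tau_i .$$

For a random vector $\boldsymbol\tau\in\mathcal T=\prod_k[0,1-\alpha_k]$, which describes a space-time power allocation, define

$$C_k(\mathcal J)=N_k\,\mathbb E\Big(S_k-\min_{U\in\mathcal J}\sigma_U\Big)^+,\qquad \mathcal J\subseteq\mathcal M_k.\tag{3}$$

Our converse shows that every reliable code has such depths. It refines the collision estimate of [4] by letting the code determine the levels. The resulting entropy formula is analogous to the dimension profiles of projection theory [11].

*2) Dependent streams.* The streams have independent codebooks, but their messages may be dependent. We combine Slepian–Wolf coding over a BC [12] with binning for the deterministic BC [13], [14]. Coding before superposition is also known to help in combination networks [15].

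### B. Main results

A function $h$ on the subfamilies of $\mathcal M$ is *almost entropic* if it is a limit of functions $\mathcal A\mapsto\gamma H(Z_{\mathcal A})$, where $\gamma>0$ and the $Z_U$ have finite alphabets. These functions form a closed convex cone [16].

**Proposition 1.** *Let $M\ge\sum_kN_k$. A nonnegative tuple $\mathbf d$ belongs to $\mathcal D$ if and only if there are a finitely supported random $\boldsymbol\tau\in\mathcal T$ and an almost entropic $h$ such that*

$$h(\mathcal M_k)-h(\mathcal M_k\setminus\mathcal J)\le C_k(\mathcal J),\qquad k\in[K],\ \mathcal J\subseteq\mathcal M_k,\tag{4a}$$

$$\sum_{k\in\mathcal S}d_k\le h\Big(\bigcup_{k\in\mathcal S}\mathcal M_k\Big),\qquad\mathcal S\subseteq[K].\tag{4b}$$

*The conditions are necessary for every $M$.*

For a sequence $\pi=(k_1,\dots,k_r)$ of distinct receivers, let

$$V_\pi(\boldsymbol\tau)=\sum_{i=1}^rN_{k_i}\Big(S_{k_i}-\max_{j<i}\tau_{k_j}\Big)^+.\tag{5}$$

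**Proposition 2.** *Let $M\ge\sum_kN_k$ and $N_1\le\dots\le N_K$. In both cases below, ordinary RS with at most $2K-1$ streams achieves $d^*_\Sigma$.*

*Case I: If $\alpha_j+\alpha_k\ge1$ for all $j\ne k$, then, with $\pi$ ranging over the orderings of $[K]$,*

$$d^*_\Sigma=\max_{\boldsymbol\tau\in\mathcal T}\ \min_\pi V_\pi(\boldsymbol\tau).\tag{6}$$

*Case II: If $\alpha_k=\alpha\le1/2$ for all $k$, then*

$$d^*_\Sigma=\max_{\mathbf q\in[0,1]^K,\ q_K=1}\ \min_{\mathcal R}F_{\mathcal R}(\mathbf q),\tag{7}$$

*where $\mathcal R$ ranges over the sequences $k_1<\dots<k_m=K$ and*

$$F_{\mathcal R}(\mathbf q)=N_K+\alpha\sum_{k<K}N_kq_k+\sum_{i<m}\Big[\alpha N_{k_i}(1-q_{k_i})-(1-\alpha)(N_{k_{i+1}}-N_{k_i})q_{k_i}\Big].$$

**Remark 1.** In Case II with $\alpha>0$, put

$$q_k^*=\frac{\alpha N_k}{(1-\alpha)(N_K-N_k)+\alpha N_k}.$$

If $\sum_{k<K}q_k^*\le1$, then

$$d_\Sigma^*=N_K+\alpha\sum_{k<K}N_kq_k^*,\tag{8}$$

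which contains (2). Indeed, every bracket in $F_{\mathcal R}(\mathbf q^*)$ is nonnegative. Conversely, give weight $q_k^*$ to $\mathcal R=(k,K)$ and the remaining weight to $\mathcal R=(K)$. The average of $F_{\mathcal R}(\mathbf q)$ then equals (8) for every $\mathbf q$.

For the last result, let $(\epsilon_1,\epsilon_2,\epsilon_3)=(10^{-12},10^{-9},10^{-6})$ and consider the following seven receivers.

| Receiver | Antennas | CSIT quality |
|---|---|---|
| $a_i$, $i=1,2,3$ | $4999$ | $\epsilon_i$ |
| $b_i$, $i=1,2,3$ | $2000$ | $1-\epsilon_i$ |
| $c$ | $2\cdot10^9$ | $1/2$ |

Let $\mathcal G$ be the set of the first six receivers, and let $d_{\mathcal G}=\sum_{k\in\mathcal G}d_k$. Put

$$\Lambda=1.249,\qquad G_0=\sum_{k\in\mathcal G}N_k\alpha_k,\qquad D_0=N_c+2000\sum_{i=1}^3\big(\tfrac12-\epsilon_i\big).$$

**Proposition 3.** *In this channel, for every $M\ge\sum_kN_k$, all tuples of $\mathcal D_{\rm RS}$ satisfy*

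$$d_{\mathcal G}+\Lambda d_\Sigma\le G_0+\Lambda D_0,\tag{9}$$

*while some tuple of $\mathcal D$ violates (9). Hence $\mathcal D_{\rm RS}\ne\mathcal D$.*

The parameters are extreme and the gap is very small. The example settles the question of optimality, and we claim no practical gain from it.

### C. Discussion on outer-bound

Fix $\pi=(k_1,\dots,k_r)$. Let $\mathcal J_i$ consist of the sets that contain $k_i$ and none of $k_1,\dots,k_{i-1}$. Each such set has $\sigma_U\ge\max_{j<i}\tau_{k_j}$. By (4b), the chain rule, submodularity and (4a),

$$\sum_id_{k_i}\le\sum_i\big[h(\mathcal M_{k_i})-h(\mathcal M_{k_i}\setminus\mathcal J_i)\big]\le\mathbb E\,V_\pi(\boldsymbol\tau).\tag{10}$$

The same law of $\boldsymbol\tau$ serves all $\pi$. This is what makes (10) tight in Proposition 2.

Proposition 2 also holds for the $K$-user MIMO interference channel in which every transmitter has at least $\sum_kN_k$ antennas and every link into Rx$k$ has quality $\alpha_k$. Transmitter cooperation gives the converse. For achievability, assign each stream to one of its decoders and send it from that user's transmitter.

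## V. Achievability Proof: DoF Region and Sum DoF

### A. An example with $(M,N_1,N_2,N_3)=(7,1,2,4)$

Let $\alpha=1/2$ and $\boldsymbol\tau=(\frac18,\frac14,\frac12)$. We send five streams, each zero-forced at the receivers that do not decode it.

| Decoders | $\{1,2,3\}$ | $\{2,3\}$ | $\{3\}$ | $\{2\}$ | $\{1\}$ |
|---|---|---|---|---|---|
| Power | $P$ | $P^{7/8}$ | $P^{3/4}$ | $P^{1/2}$ | $P^{1/2}$ |
| DoF | $1/2$ | $1/2$ | $3$ | $1/2$ | $1/8$ |

The residual interference has power $P^{3/8}$, $P^{1/4}$ and $P^0$ at the three receivers, which decode $5/8$, $3/2$ and $4$ DoF respectively. The sum DoF is $37/8$, which is optimal by (8). The best pair of receivers achieves only $9/2$.

### B. Unified framework

Let $(\boldsymbol\tau,h,\mathbf d)$ satisfy (4), and take $\omega=\boldsymbol\tau$. Let $\boldsymbol\Pi_U$ be the projector onto the common null space of the $\hat{\mathbf H}_i$, $i\notin U$. Set

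$$\mathbf Q_U=\frac{P^{1-\sigma_U}}{M2^K}\boldsymbol\Pi_U .$$

If $k\notin U$, then $\sigma_U\ge\tau_k$. Given $\omega$, the interference plus noise at Rx$k$ therefore has mean power $O(P^{1-S_k})$. By Jensen's inequality, the expected log-determinant of its covariance is at most $N_k(1-S_k)\log P+O(1)$.

If $k\in U$, then $\boldsymbol\Pi_U$ is independent of $\mathbf H_k$ and has rank at least $N_k$. Hence

$$\mathbb E\big[\log\det(\mathbf H_k\mathbf Q_U\mathbf H_k^H)\mid\omega\big]\ge N_k(1-\sigma_U)\log P-O(1).$$

For each $\omega$, keep the strongest stream of $\mathcal J$ and use the nonnegativity of mutual information. This gives

$$I(\mathbf x_{\mathcal J};\mathbf y_k\mid \mathbf x_{\mathcal M_k\setminus\mathcal J},\mathbf G_k,\hat{\mathbf H},\omega)\ge C_k(\mathcal J)\log P-O(1).\tag{11}$$

To create slack, devote a fraction $\eta$ of the slots to sending the streams one at a time, isotropically and at full power. For nonempty $\mathcal J$, the pre-log in (11) is then at least $(1-\eta)C_k(\mathcal J)+\eta2^{-K}$. Choose finite variables $Z_U$ and $\gamma>0$ with

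$$|\gamma H(Z_{\mathcal A})-(1-\eta)h(\mathcal A)|<\eta2^{-K-2}\quad\text{for all }\mathcal A.$$

For blocklength $n$, let $\ell=\lfloor n\gamma\log P\rfloor$ and $R_k=((1-\eta)d_k-\eta)^+\log P$.

*Outer code.* For each $k$, place the sequences $z_{\mathcal M_k}^\ell$ independently and uniformly into $2^{nR_k}$ bins. The encoder seeks a strongly typical $z_{\mathcal M}^\ell$ such that $z^\ell_{\mathcal M_k}$ lies in bin $W_k$ for every $k$. By the covering lemma for the deterministic BC [13], [14], it succeeds with probability tending to one if

$$\sum_{k\in\mathcal S}R_k<\gamma\log P\cdot H(Z_{\mathcal M_k}:k\in\mathcal S)$$

for every nonempty set $\mathcal S$ of users with positive rates. This follows from (4b).

*Inner code.* Give every sequence $z_U^\ell$ an independent Gaussian codeword, precoded by $\mathbf Q_U^{1/2}$. Rx$k$ looks for a typical $z^\ell_{\mathcal M_k}$ whose codewords are jointly typical with its observations, and outputs the bin index.

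Up to arbitrarily small typicality slack, at most $2^{\ell H(Z_{\mathcal J}\mid Z_{\mathcal M_k\setminus\mathcal J})}$ candidates are wrong exactly on $\mathcal J$. Each passes the test with probability at most $2^{-nI}$, where $I$ is the corresponding mutual information. By (4a) and the slack created above, the error probability vanishes for every large $P$. Letting $\eta\to0$ proves the direct part of Proposition 1. The converse is in Appendix B.

### C. Nested streams and the proof of Proposition 2

Suppose that the depths have the same order in every slot. In this paragraph, relabel the receivers so that $0=\tau_0\le\tau_1\le\dots\le\tau_K$. Define

$$c_{k,j}=N_k\mathbb E(S_k-\tau_j)^+,\qquad w(j,k)=c_{k,j}-c_{k,K}\quad(0\le j<k).$$

The length $w(j,k)$ is nonnegative and nonincreasing in $j$. Let $u_k$ be the length of a shortest increasing path from $0$ to $k$, and let $v_k=\min_{k'\ge k}u_{k'}$. Then $v_0=0$, $v_k$ is nondecreasing, and

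$$v_k-v_j\le w(j,k),\qquad j<k.\tag{12}$$

To see this, write $v_j=u_{j'}$ with $j'\ge j$. If $j'\ge k$, then $v_k=v_j$. Otherwise $v_k\le u_{j'}+w(j',k)\le v_j+w(j,k)$.

Give $v_j-v_{j-1}$ DoF to the stream $\{j,\dots,K\}$, and add $c_{k,K}$ DoF to the stream $\{k\}$. This uses $2K-1$ independent streams. Consider a family of these streams decoded by Rx$k$.

- If it contains one of the nested sets, let $\{j+1,\dots,K\}$ be the largest. That stream starts at depth $\tau_j$, and the family carries at most $v_k-v_j+c_{k,K}\le c_{k,j}$ DoF.
- Otherwise it consists of $\{k\}$ with $k<K$, which starts at depth $\tau_K$ and carries $c_{k,K}$ DoF.

By (11), ordinary RS therefore achieves

$$d_\Sigma=u_K+\sum_kc_{k,K}=\mathbb E\,V_\pi(\boldsymbol\tau),\tag{13}$$

where $\pi$ lists a shortest path and then the remaining receivers.

*Case I.* For $j\ne k$ we have $S_k\ge\alpha_k\ge1-\alpha_j\ge\tau_j$. The positive parts in (5) can be removed, so each $V_\pi$ is concave. By (10), $d_\Sigma\le\min_\pi V_\pi(\mathbb E\boldsymbol\tau)$. Constant depths have a fixed order, so (13) achieves (6).

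*Case II.* Appendix C shows that (7) is an upper bound. To achieve it, take $\tau_k=(1-\alpha)\mathbf 1\{\theta<q_k\}$, with a single uniform $\theta\in[0,1)$. These depths are ordered by $q_k$, with Rx$K$ last. With $q_0=0$, direct evaluation gives

$$c_{k,K}=\alpha N_kq_k,\qquad w(j,k)=N_k\big[\alpha(1-q_k)+(1-\alpha)(q_k-q_j)\big].$$

Deleting a receiver from a path does not lengthen the path if its successor has no more antennas. Some shortest path thus has strictly increasing antenna numbers, and is one of the sequences $\mathcal R$. Summation by parts shows that (13) equals $F_{\mathcal R}(\mathbf q)$. ∎

## VI. Achievability Proof: Beyond Ordinary Rate-Splitting

We construct a tuple that violates (9). The bound (9) itself is proved in Appendix D.

### A. A sufficient condition for (4a)

Call a slot together with a depth $u\in[0,1)$ a *cell*. Its *label* is $\{i:\tau_i>u\}$, and Rx$k$ *sees* it if $u<S_k$. The capacity of a set of cells seen by Rx$k$ is $N_k$ times its measure per slot. By (3), $C_k(\mathcal J)$ is the capacity of the cells seen by Rx$k$ whose label is contained in some $U\in\mathcal J$.

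Suppose that Rx$k$ allots disjoint sets of cells that it sees to some of its streams, so that:

- stream $U$ receives cells with labels contained in $U$, of capacity at least its DoF;
- the messages of these streams determine those of all other streams in $\mathcal M_k$.

Then (4a) holds for Rx$k$, because its left side is at most the total DoF of the streams of $\mathcal J$ that received an allotment.

### B. The scheme

Set $\tau_c=1/2$ in every slot. In a slot of type $j\in\mathcal G$, receiver $j$ has positive depth and the rest of $\mathcal G$ has depth $0$. This positive depth is $1/2$ for $a_i$ and $\epsilon_i$ for $b_i$. In all other slots, the whole of $\mathcal G$ has depth $0$. For a small $\kappa>0$, choose the slot frequencies so that $\beta_k=\mathbb E\tau_k$ satisfies

$$(\beta_{a_1},\beta_{a_2},\beta_{a_3})=\kappa(4,\,8.5,\,12),\qquad(\beta_{b_1},\beta_{b_2},\beta_{b_3})=\kappa(3,4,5).$$

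For distinct $j,k\in\mathcal G$, the *edge* $j\to k$ is the set of cells with label $\{j,c\}$ seen by Rx$k$. The edge capacities, in units of $\kappa$, are as follows.

| from \ to | $a_1$ | $a_2$ | $a_3$ | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|---|
| $a_1$ | | $\ast$ | $\ast$ | 8000 | 8000 | 8000 |
| $a_2$ | $\ast$ | | $\ast$ | 17000 | 17000 | 17000 |
| $a_3$ | $\ast$ | $\ast$ | | 24000 | 24000 | 24000 |
| $b_1$ | 14997 | 14997 | 14997 | | 6000 | 6000 |
| $b_2$ | $\ast$ | 19996 | 19996 | 8000 | | 8000 |
| $b_3$ | $\ast$ | $\ast$ | 24995 | 10000 | 10000 | |

The displayed entries sum to $304978$. The entries marked $\ast$ sum to less than $50$ and are left unused.

*1) Cycle streams.* Each directed cycle below carries an independent stream, decoded by the receivers on the cycle and by $c$. Each receiver on the cycle allots part of its incoming edge to this stream.

| Cycles | DoF in units of $\kappa$ |
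|---|---|
| $(a_1b_1),\ (a_2b_2),\ (a_3b_3)$ | $7997,\ 16996,\ 23995$ |
| $(a_2b_1),\ (a_3b_1),\ (a_3b_2)$ | $14997,\ 14997,\ 19996$ |
| $(b_1b_2),\ (b_1b_3),\ (b_2b_3)$ | $6000,\ 6000,\ 8000$ |
| $(b_1a_1b_2),\ (b_1a_1b_3),\ (b_2a_2b_3)$ | $2000,\ 4000,\ 2000$ |

These streams total $126978\kappa$. They fit in the edges, and they leave at least $1000\kappa$ on every edge $b_i\to a_i$ and on every edge $a_j\to b_i$ with $j\ne i$.

*2) Coded streams.* Let $m_1,m_2$ be independent messages of $1000\kappa$ DoF each, and let $m_3=m_1\oplus m_2$. The stream carrying $m_i$ is decoded by $\{a_i,b_1,b_2,b_3,c\}$. Receiver $a_i$ obtains $m_i$ on the edge $b_i\to a_i$. Receiver $b_i$ obtains $m_j$ on the edge $a_j\to b_i$ for both $j\ne i$, and these two messages determine $m_i$. This is the butterfly code of [17], closed into a cyclic network as in [18]. It carries $2000\kappa$ DoF.

*3) Remaining cells of $k\in\mathcal G$.* Its cells with empty label carry the private stream $\{k\}$, of DoF $e_k=N_k\mathbb E(S_k-\frac12)^+$. Its cells with label $\{c\}$ or $\{k,c\}$ are filled by the stream $\{k,c\}$. As $\kappa\to0$, the DoF of this stream tends to $N_k\min(\alpha_k,\frac12)>0$. It therefore exceeds $N_c\beta_k$ for small $\kappa$.

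*4) Receiver $c$.* This receiver sees every cell. It allots all cells with label $\{k,c\}$ to the stream $\{k,c\}$, which by 3) wastes no capacity. It uses cells with label $\{c\}$ for the rest of these streams, for the cycle streams, and for $m_1$ and $m_2$. There are enough such cells, since the demand is at most $\sum_{\mathcal G}N_k$. All its other cells carry its private stream. The independent information that it decodes thus totals exactly $N_c$.

Assign every independent message, except the private message of $c$, to a receiver in $\mathcal G$ that decodes it. Then (4) holds, and

$$d_\Sigma=N_c+\sum_{\mathcal G}e_k\ge D_0+24000\kappa .$$

Rx$k$ sees total capacity $N_k(\alpha_k+\beta_k)$, and $\sum_{\mathcal G}N_k\beta_k=146475.5\kappa$. Subtracting the edge capacities and adding the streams of 1) and 2) gives

$$d_{\mathcal G}\ge G_0+(146475.5-305028+128978)\kappa=G_0-29574.5\kappa .$$

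Since $24000\Lambda=29976$, the tuple exceeds (9) by more than $400\kappa$. ∎

## VII. Conclusion

With at least as many transmit antennas as receive antennas in total, ZF-precoded Gaussian streams and an outer code achieve the DoF region of the MIMO BC for any number of receivers and any CSIT qualities. With a common quality, independent streams suffice for the sum DoF. For the whole region with unequal qualities, they do not always suffice.

We have not determined the smallest $K$ at which ordinary RS fails, or whether it can fail with a common quality. For $M<\sum_kN_k$, Proposition 1 gives only an outer bound.

## Appendices

### A. Extracting the depths from a code

Fix a realization of the estimates over $n$ slots, and of $\omega$ if present. Let the input be a function of independent variables $W=(W_m)_{m\in\mathcal I}$, and fix subsets $\mathcal I_k\subseteq\mathcal I$. We need two settings.

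- (a) $W$ takes finitely many values.
- (b) $n=1$, the $W_m$ are the Gaussian vectors of Definition 1, and $\mathbf x$ is their sum.

Let $B=\lceil\frac12\log P\rceil$, $A_k=\lceil\alpha_kB\rceil$, $\bar{\mathbf x}=2^{-B}\mathbf x$ and $\bar{\mathbf y}_k=2^{-B}\mathbf y_k$. Note that $P^{-\alpha_k/2}$ is within a constant factor of $2^{-A_k}$. Define linear maps

$$\mathbf L_{k,t,s}\bar{\mathbf x}=\big(2^s\hat{\mathbf H}_k(t)\bar{\mathbf x},\ 2^{s-A_k}\bar{\mathbf x}\big)\quad(1\le s\le B),\qquad\mathbf L_{k,t,0}=\mathbf 0 .$$

For $\mathbf s\in\{0,\dots,B\}^n$, let $|\mathbf s|=\sum_ts(t)$ and

$$T_k(\mathbf s)=\big(\lfloor\mathbf L_{k,t,s(t)}\bar{\mathbf x}(t)\rfloor\big)_t,\qquad X(\mathbf s)=\big(\lfloor2^{s(t)}\bar{\mathbf x}(t)\rfloor\big)_{t:s(t)>0}.$$

The symbol $\lesssim$ denotes inequality up to

$$C\sum_t\Big(\log(B+1)+\log(2+\|\hat{\mathbf H}(t)\|)+\mathbb E\|\bar{\mathbf x}(t)\|^2\Big).$$

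Here and below, $C$ denotes constants that depend only on $K$ and the antenna numbers. Averaged over the realizations, this error is $O(n\log\log P)$.

The vectors $\mathbf s_1,\dots,\mathbf s_K$ of the next lemma have joint entropy $\lesssim0$. We adjoin them to every $T_k(\cdot)$ and $X(\cdot)$, whose arguments will always be functions of them. For $\mathbf s'\le\mathbf s$, the definitions give two facts.

- (F1) $T_k(\mathbf s)$ determines $T_k(\mathbf s')$ and $X((\mathbf s-A_k)^+)$, and $X(\mathbf s)$ determines $X(\mathbf s')$.
- (F2) $H(T_k(\mathbf s')\mid X(\mathbf s))\lesssim0$, since at most $(2+\|\hat{\mathbf H}(t)\|)^C$ values remain possible in slot $t$.

**Lemma 1.** *There are vectors $\mathbf s_k\in\{0,\dots,B\}^n$, which are functions of $W$, such that for all $\mathcal E\subseteq\mathcal I_k$ and all $\mathbf s'\le\mathbf s_k$ determined by $(\mathbf s_1,\dots,\mathbf s_K)$,*

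$$I(W_{\mathcal I_k};\mathbf y_k^n\mid W_{\mathcal E},\mathbf G_k^n)\lesssim2N_k\mathbb E|\mathbf s_k-\mathbf s'|+H(T_k(\mathbf s')\mid W_{\mathcal E})-H(T_k(\mathbf s_k)\mid W_{\mathcal I_k}).\tag{14}$$

*In setting (b), the $\mathbf s_k$ can be taken constant.*

*Proof.* Write $\mathsf h$ for differential entropy.

**Step 1: An upper bound for every $\mathbf s'$.** If $s'(t)=j\ge1$, then $T_k(\mathbf s')$ and $\mathbf G_k(t)$ predict $\bar{\mathbf y}_k(t)$ with mean squared error at most $C4^{-j}$. Bound the entropy by the cross-entropy with a Gaussian density of covariance $4^{-j}\mathbf I$ centered at this prediction. If $s'(t)=0$, use a zero-mean Gaussian density of covariance $(1+\|\hat{\mathbf H}(t)\|^2)\mathbf I$. This gives

$$\mathsf h(\bar{\mathbf y}_k^n\mid W_{\mathcal E},\mathbf G_k^n)\lesssim H(T_k(\mathbf s')\mid W_{\mathcal E})-2N_k\mathbb E|\mathbf s'|.\tag{15}$$

**Step 2: A collision estimate.** Let $\bar{\mathbf x}'$ be a conditionally independent copy of the input given $W_{\mathcal I_k}$, and let $\boldsymbol\Delta=\bar{\mathbf x}-\bar{\mathbf x}'$. Let $\varphi$ be the density of $2^{-B}\mathbf n_k(t)$. Given $W_{\mathcal I_k}$ and $\mathbf G_k^n$, the output density at the received point is

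$$\mathbb E_{\bar{\mathbf x}'}\prod_t\varphi\big(\mathbf H_k(t)\boldsymbol\Delta(t)+2^{-B}\mathbf n_k(t)\big).$$

For fixed $\boldsymbol\Delta$, the factors are independent. Put $\nu=2\cdot4^{-B}+P^{-\alpha_k}\|\boldsymbol\Delta(t)\|^2$. The mean of factor $t$ over $\mathbf G_k(t)$ and $\mathbf n_k(t)$ is

$$\frac{e^{-\|\hat{\mathbf H}_k(t)\boldsymbol\Delta(t)\|^2/\nu}}{(\pi\nu)^{N_k}}\le\frac{C}{(\nu+\|\hat{\mathbf H}_k(t)\boldsymbol\Delta(t)\|^2)^{N_k}}\le C\sum_{s=0}^B4^{N_ks}\,\mathbf 1\{\|\mathbf L_{k,t,s}\boldsymbol\Delta(t)\|\le1\}.$$

The last inequality follows by keeping the largest $s$ whose indicator is one. Let $p_{\mathbf s}(W)$ be the probability over $\bar{\mathbf x}'$ that $\|\mathbf L_{k,t,s(t)}\boldsymbol\Delta(t)\|\le1$ for all $t$. Jensen's inequality yields

$$\mathsf h(\bar{\mathbf y}_k^n\mid W_{\mathcal I_k},\mathbf G_k^n)\gtrsim-\mathbb E\log\sum_{\mathbf s}4^{N_k|\mathbf s|}p_{\mathbf s}(W).\tag{16}$$

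**Step 3: Choosing the depths.** In setting (a), let $\mathbf s_k$ index the largest of the $(B+1)^n$ terms in (16). For an integer array $z$, let $g(\mathbf s,z)$ be the probability, given $W_{\mathcal I_k}$, that $(\lfloor\mathbf L_{k,t,s(t)}\bar{\mathbf x}'(t)\rfloor)_t$ differs from $z$ by at most one in every real coordinate. Then

$$p_{\mathbf s}(W)\le g(\mathbf s,T_k(\mathbf s)),\qquad\sum_{\mathbf s,z}g(\mathbf s,z)\le C^n(B+1)^n.$$

Gibbs' inequality gives $-\mathbb E\log p_{\mathbf s_k}(W)\gtrsim H(T_k(\mathbf s_k)\mid W_{\mathcal I_k})$. Hence

$$\mathsf h(\bar{\mathbf y}_k^n\mid W_{\mathcal I_k},\mathbf G_k^n)\gtrsim H(T_k(\mathbf s_k)\mid W_{\mathcal I_k})-2N_k\mathbb E|\mathbf s_k|.\tag{17}$$

In setting (b), first move the expectation in (16) inside the logarithm by Jensen's inequality. Let the constant $s_k$ index the largest term. Let $\boldsymbol\Sigma$ be the covariance of $\mathbf L_{k,1,s_k}\bar{\mathbf x}$ given $W_{\mathcal I_k}$. Since $\mathbf 1\{\|\mathbf v\|\le1\}\le e^{1-\|\mathbf v\|^2}$,

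$$\mathbb Ep_{s_k}(W)\le e/\det(\mathbf I+2\boldsymbol\Sigma).$$

Adding uniform dither and applying the Gaussian maximum entropy bound gives

$$H(T_k(s_k)\mid W_{\mathcal I_k})\le\log\det(\mathbf I+2\boldsymbol\Sigma)+C.$$

So (17) holds again. Subtracting (17) from (15) proves (14). ∎

We define $\tau_k(t)=(s_k(t)-A_k)^+/B\in[0,1-\alpha_k]$. For $a\in[0,1]$,

$$2(s_k(t)-Ba)^+\le(S_k(t)-a)^+\log P+C.\tag{18}$$

### B. Converse of Proposition 1

Take a reliable code and apply Lemma 1 with $\mathcal I=[K]$ and $\mathcal I_k=\{k\}$. In this appendix, entropies are conditioned on the estimates and averaged over them, and $\lesssim$ also absorbs Fano terms. Fano's inequality, (14) with $\mathcal E=\emptyset$, and (F1) give

$$H\big(W_k,T_k(\mathbf s_k)\mid T_k(\mathbf s')\big)\lesssim2N_k\mathbb E|\mathbf s_k-\mathbf s'|.\tag{19}$$

For $U\in\mathcal M$, with minima taken slot by slot, define

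$$Z_U=\Big(T_i\big(\min\{\mathbf s_i,\ \min_{j\in U\setminus\{i\}}B\tau_j\}\big)\Big)_{i\in U},$$

and adjoin $W_k$ to $Z_{\{k\}}$. Then $n\sum_{k\in\mathcal S}R_k\le H(Z_{\mathcal M_k}:k\in\mathcal S)$, which corresponds to (4b).

Let $k\in U$. Component $k$ of $Z_U$ is determined by $T_k(\mathbf s_k)$. Every other component has argument at most $B\tau_k$. By (F1) and (F2),

$$H\big(Z_{\mathcal M_k}\mid W_k,T_k(\mathbf s_k)\big)\lesssim0.\tag{20}$$

Now fix a nonempty $\mathcal J\subseteq\mathcal M_k$, and put

$$s'(t)=\min\Big\{s_k(t),\ B\min_{U\in\mathcal J}\sigma_U(t)\Big\}.$$

If $s'(t)>0$, consider $U^*=\{k\}\cup\{j:B\tau_j(t)\ge s'(t)\}$. We have $B\sigma_{U^*}(t)<s'(t)$, so $U^*\in\mathcal M_k\setminus\mathcal J$. In slot $t$, component $k$ of $Z_{U^*}$ has argument at least $s'(t)$. Thus $Z_{\mathcal M_k\setminus\mathcal J}$ and the vectors $\mathbf s_1,\dots,\mathbf s_K$ determine $T_k(\mathbf s')$. Combining (18)–(20),

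$$H(Z_{\mathcal M_k}\mid Z_{\mathcal M_k\setminus\mathcal J})\lesssim n\,C_k(\mathcal J)\log P,$$

where $\boldsymbol\tau$ is the depth vector of a uniformly random slot.

Given the estimates, the $Z_U$ take finitely many values. Hence $h(\mathcal A)=H(Z_{\mathcal A})/(n\log P)$ is an average of almost entropic functions, and is almost entropic. It satisfies (4) up to an error that vanishes as $n\to\infty$ and then $P\to\infty$. In particular, these functions $h$ are bounded.

The vectors $(C_k(\mathcal J))_{k,\mathcal J}$ lie in the convex hull of a continuous image of $\mathcal T$, which is compact. A subsequential limit therefore satisfies (4) exactly. By Carathéodory's theorem, $\boldsymbol\tau$ may be taken finitely supported. ∎

### C. Solving the optimization problem in Case II

For $\mathcal R=(k_1<\dots<k_m=K)$, let $\pi$ list $\mathcal R$ and then the other receivers in decreasing order of index. We construct $\mathbf q$, independent of $\mathcal R$, with $\mathbb EV_\pi(\boldsymbol\tau)\le F_{\mathcal R}(\mathbf q)$. By (10), this proves the upper bound in (7). Write $N(U)=\sum_{k\in U}N_k$.

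**Step 1: Two depths suffice.** Let $u$ be uniform on $[0,1-\alpha)$ and independent of $\boldsymbol\tau$. Put $U=\{k:\tau_k>u\}$ and $\boldsymbol\tau'=(1-\alpha)\mathbf 1_U$. For every set $\mathcal S$,

$$\mathbb E_u\max_{j\in\mathcal S}\tau'_j=\max_{j\in\mathcal S}\tau_j.$$

Convexity of $(\cdot)^+$ gives $V_\pi(\boldsymbol\tau)\le\mathbb E_uV_\pi(\boldsymbol\tau')$. Let $f$ be the first member of $U$ in $\pi$. Since $\alpha\le1/2$,

$$V_\pi(\boldsymbol\tau')=v(U):=\alpha N(U)+\alpha N(\{k:k\text{ precedes }f\})+(1-\alpha)N_f.$$

For the empty set, the value is $v(\emptyset)=\alpha N([K])$.

**Step 2: Adding the larger receivers.** Let $U'=U\cup\{k:k>\max U\}$, so that $K\in U'$. We claim that $v(U)\le v(U')$.

- If $U=\emptyset$, then $U'=[K]$ and the claim is immediate.
- If $U$ meets $\mathcal R$, the first member is unchanged and $N(U)\le N(U')$.
- Otherwise $f=\max U$, and the first member $f'$ of $U'$ is the smallest element of $\mathcal R$ above $f$. In both $v(U)$ and $v(U')$, the terms multiplied by $\alpha$ sum to $N(U')+N(\mathcal R\cap[f-1])$. Also $N_f\le N_{f'}$.

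**Step 3: An affine bound.** Let $k_r$ be the first member of $U'$. In $F_{\mathcal R}(\mathbf 1_{U'})$, bracket $i$ equals $\alpha N_{k_i}$ for $i<r$, and is at least $-(1-\alpha)(N_{k_{i+1}}-N_{k_i})$ for $i\ge r$. Hence $F_{\mathcal R}(\mathbf 1_{U'})\ge v(U')$. Since $F_{\mathcal R}$ is affine, $q_k=\Pr(k\in U')$ has the required property. ∎

### D. Proof of the bound (9) for ordinary RS

Fix a scheme of Definition 1. For each $(\hat{\mathbf H},\omega)$, apply Lemma 1 in setting (b), with $\mathcal I=\mathcal M$ and $\mathcal I_k=\mathcal M_k$. The depths are now functions of $(\hat{\mathbf H},\omega)$ alone. We divide all rates and entropies by $\log P$, so the errors in $\lesssim$ have mean $o(1)$. We omit these errors after taking expectations.

For $\mathcal E\subseteq\mathcal M$, let $\mathcal E'=\mathcal E\cap\mathcal M_k$ and

$$I_k(\mathcal E)=I(\mathbf x_{\mathcal M_k};\mathbf y_k\mid\mathbf x_{\mathcal E'},\mathbf G_k).$$

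This is nonincreasing in $\mathcal E$. By (1), the streams in $\mathcal M_k\setminus\mathcal E$ have total DoF at most $\mathbb EI_k(\mathcal E)$.

**Step 1: A telescoping inequality.** Let $a\in[0,1]$ with $Ba$ an integer. Write $X_a=X(Ba)$, $T=T_k(s_k)$ and $T'=T_k(\min\{s_k,Ba\})$. The entropy difference in (14) equals

$$I(T';\mathbf x_{\mathcal M_k}\mid\mathbf x_{\mathcal E'})-H(T\mid T',\mathbf x_{\mathcal M_k}).$$

By (F2) and the independence of the streams, the mutual information is $\lesssim I(X_a;\mathbf x_{\mathcal M_k}\mid\mathbf x_{\mathcal E})$. By (F1) and (F2), the entropy is $\gtrsim H(X_{\tau_k}\mid X_a,\mathbf x_{\mathcal E\cup\mathcal M_k})$. Therefore

$$I_k(\mathcal E)\lesssim N_k(S_k-a)^++H(X_a\mid\mathbf x_{\mathcal E})-H(X_{\max(a,\tau_k)}\mid\mathbf x_{\mathcal E\cup\mathcal M_k}).\tag{21}$$

For a set $\mathcal S$ of receivers, put $J_k(\mathcal S)=I_k(\bigcup_{j\in\mathcal S}\mathcal M_j)$. Telescoping (21) from $(a,\mathcal E)=(0,\emptyset)$ gives, for every sequence $\pi$,

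$$\sum_iJ_{k_i}(\{k_1,\dots,k_{i-1}\})\lesssim V_\pi(\boldsymbol\tau).\tag{22}$$

Let $\mathcal A=\{a_1,a_2,a_3\}$. The sequence $\pi_0=(c,a_1,a_2,a_3,b_1,b_2,b_3)$ yields

$$d_\Sigma\le\mathbb E\Phi,\qquad\Phi=N_cS_c+4999\sum_i(S_{a_i}-\tau_c)^++2000\sum_i\Big(S_{b_i}-\max_{j\in\mathcal A\cup\{c\}}\tau_j\Big)^+.\tag{23}$$

**Step 2: The cost of two deep receivers in $\mathcal G$.** For distinct $j,k\in\mathcal G$, put $a=\min(\tau_j,\tau_k)$ and $\mathcal E=\mathcal M_j\cap\mathcal M_k$. Applying (21) at $(0,\emptyset)$ and using (F1),

$$I_j(\emptyset)\lesssim N_jS_j-H(X_a\mid\mathbf x_{\mathcal M_j}),$$

and similarly for $k$. Add these two bounds to the telescoped sum of (21) along $\pi_0$, started from $(a,\mathcal E)$. The entropy terms have a nonpositive total, because independence gives

$$H(X_a\mid\mathbf x_{\mathcal E})-H(X_a\mid\mathbf x_{\mathcal M_j})\le I(X_a;\mathbf x_{\mathcal M_j}\mid\mathbf x_{\mathcal M_k})\le H(X_a\mid\mathbf x_{\mathcal M_k}).$$

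The mutual informations count every stream once, and the streams of $\mathcal M_j\cup\mathcal M_k$ a second time. Since $S_c\ge1/2$, we also have $(S_c-a)^+\le S_c-a/2$. Hence

$$d_j+d_k+d_\Sigma\le\mathbb E\big[N_jS_j+N_kS_k+\Phi-\tfrac12N_c\min(\tau_j,\tau_k)\big].$$

Choose a deepest receiver of $\mathcal G$. Let $t$ be its depth, and let $r$ be the sum of the other five depths. Summing over the 15 pairs and dividing by 5 gives

$$d_{\mathcal G}+3d_\Sigma\le\mathbb E\Big[\sum_{\mathcal G}N_kS_k+3\Phi-\frac{N_c\,r}{10}\Big].\tag{24}$$

**Step 3: Counting independent streams.** We claim that

$$2d_{\mathcal G}\le\mathbb E\sum_{i=1}^3\Big[J_{a_i}(\emptyset)+J_{a_i}\big((\mathcal A\setminus\{a_i\})\cup\{b_i\}\big)+J_{b_i}(\mathcal A\setminus\{a_i\})+J_{b_i}(\mathcal G\setminus\{b_i\})\Big].\tag{25}$$

The term $J_k(\mathcal S)$ counts stream $U$ if $k\in U$ and $U\cap\mathcal S=\emptyset$. Every $U$ that meets $\mathcal G$ is counted at least twice.

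- If $|U\cap\mathcal A|\ge2$, it is counted by two of the first terms.
- If $U\cap\mathcal A=\{a_i\}$, it is counted by the first term for $i$. It is also counted by the second if $b_i\notin U$, and by the third if $b_i\in U$.
- If $U\cap\mathcal A=\emptyset$, it is counted by the third term for each $b_i\in U$. If there is only one such $b_i$, it is also counted by the fourth.

For each $(\hat{\mathbf H},\omega)$, we now group the twelve terms into sequences and apply (22). By monotonicity, $J_k(\mathcal S)$ may occupy any position whose predecessors lie in $\mathcal S$. Terms that are not mentioned form sequences of length one. Let $\{i,j,k\}=\{1,2,3\}$.

- If the deepest receiver is $a_i$, use $(a_i,b_j,b_k,b_i)$ and $(a_i,b_k,b_j)$. Their second positions take third terms of (25), and later positions take fourth terms. Put $t'=\min(t,1-\epsilon_3)$ and $\Gamma=5000t'$.
- If the deepest receiver is $b_i$, use $(b_i,a_i,b_j,b_k)$, with the second term for $a_i$ and the fourth terms for $b_j$ and $b_k$. Here $t\le\epsilon_i=\alpha_{a_i}$. Put $\Gamma=4499.5t$.

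A receiver $v$ in a position other than the first contributes at most $N_v(S_v-\min(t,\alpha_v))$. In both cases, the savings total at least $2\Gamma$. Therefore

$$d_{\mathcal G}\le\mathbb E\Big[\sum_{\mathcal G}N_kS_k-\Gamma\Big].\tag{26}$$

**Step 4: Combining the bounds.** Let $\delta=10^{-4}$. Add (26), (24) and (23) with weights $1-\delta$, $\delta$ and $\Lambda-3\delta$:

$$d_{\mathcal G}+\Lambda d_\Sigma\le\mathbb E\Big[\sum_{\mathcal G}N_kS_k+\Lambda\Phi-(1-\delta)\Gamma-20000\,r\Big].$$

Raising $\tau_c$ to $1/2$ does not decrease the integrand, because $N_c\ge\sum_{\mathcal G}N_k$. Setting the five other depths of $\mathcal G$ to zero does not decrease it either, because $4999(1+\Lambda)<20000$. After these changes, the integrand equals $G_0+\Lambda D_0+\xi$, where $\xi$ is bounded as follows.

- If the deepest receiver is some $b_i$, then $\xi=[2000(1+\Lambda)-4499.5(1-\delta)]\,t\le0$.
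- If it is some $a_i$ and $t\le1/4$, then $\xi=[4999-5000(1-\delta)]\,t=-t/2\le0$.
- If it is some $a_i$ and $t>1/4$, then $t'>1/4$ and $t\le t'+\epsilon_3$, so

$$\xi\le-\frac{t'}2+4999(1+2\Lambda)\epsilon_3+\Lambda(4999-6000)\big(t'-\tfrac12\big)^+<0 .$$

This proves (9) and completes the proof of Proposition 3. ∎
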